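\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage[margin=1.15in]{geometry}
\parskip\medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\NW}{\mathit{NW}}
\newcommand{\NE}{\mathit{NE}}
\newcommand{\SW}{\mathit{SW}}
\newcommand{\SE}{\mathit{SE}}
\newcommand{\z}{\cdot}
\newenvironment{gm}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}

\title{Three pattern classes without automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
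\maketitle

\begin{abstract}
Albert, Atkinson and Brignall described the pattern classes $\Av(2143,4321)$, $\Av(2143,4312)$ and $\Av(1324,4312)$ by means of monotone grid classes and found their rational generating functions. Short, self-contained proofs of all three structure theorems and all three enumerations are given. Each permutation is decomposed in a canonical way, so that the counting needs only geometric and binomial series.
\end{abstract}

\section{Introduction}

A permutation \emph{contains} a pattern if one of its subsequences is ordered in the same way as the pattern, and otherwise \emph{avoids} it. The permutations avoiding every member of a set $B$ make up the \emph{pattern class} $\Av(B)$. The classes defined by two patterns of length four have long served as a test for methods of enumeration, and this paper is about three of them.

Their structure and generating functions were found by Albert, Atkinson and Brignall \cite{aab}, who encoded grid classes by regular languages. A permutation usually has many griddings and may lie in several of the grid classes, and most of their work goes into removing this ambiguity. For the first class it is removed by a machine computation with automata. For the other two the simple permutations are counted by seven automata, divided into types, inflated, and combined by inclusion-exclusion. Combinatorial Exploration \cite{ce} has since produced, by computer search, a specification for every class defined by two patterns of length four. We know of no other derivation.

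Our proofs let each permutation determine its own decomposition. They use no automata, no enumeration of simple permutations and no earlier results on pattern classes. We outline them in turn, with the ideas that they borrow.

\begin{description}
\item[$\Av(2143,4321)$.] We cut a permutation at its extreme descents and inverse descents. One observation about the resulting $3\times3$ grid yields all four grid classes of \cite{aab} and shows how they overlap. This replaces the induction and case analysis of \cite{aab}, as well as the machine computation. Bevan \cite{bevan} used two of these four cuts, and the same kind of $2143$ pattern, for $\Av(4213,2143)$. The grid is also suggested by Fulton's essential set \cite{fulton}, whose rows and columns are the descents and inverse descents.

\item[$\Av(2143,4312)$.] The structural argument of \cite{aab} is already short, and we keep its idea. We observe that the $2\times2$ gridding it constructs is singled out by a local condition, so the class can be counted directly. Counting by canonical griddings is also the method of \cite{bevan}.

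\item[$\Av(1324,4312)$.] As in \cite{aab} we start from the first and highest points. We then delete the left-to-right maxima, a standard device, and determine exactly how they can be put back. This describes the whole class. Both the theorem on simple permutations and the generating function are read off from the description.
\end{description}

\section{Monotone grid classes}

We identify a permutation $\pi$ with the set of points $(i,\pi(i))$. Let $M$ be a matrix with entries $+$, $-$ and $\z\,$. An \emph{$M$-gridding} of $\pi$ is a division of its points into cells by horizontal and vertical lines, laid out as $M$ is printed, in which these entries correspond to increasing, decreasing and empty cells respectively. Any cell may be empty. The permutations having an $M$-gridding form a \emph{monotone grid class} \cite{mv}, which we identify with $M$. An entry $\bullet$ allows at most one point.

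A \emph{descent} is an inversion whose points are adjacent in position, and an \emph{inverse descent} is one whose points are adjacent in value. An \emph{upper set} consists of all the points above some height. An \emph{interval} is a set of points, possibly empty, that is contiguous in both position and value. A permutation is \emph{simple} if its proper intervals have at most one point. The sum $\alpha\oplus\beta$ and skew sum $\alpha\ominus\beta$ place $\beta$ to the north-east and south-east of $\alpha$ respectively. The \emph{skew components} of a permutation are the terms of its finest expression as a skew sum.

The \emph{mirror image} of a permutation is its reflection in the diagonal running from north-west to south-east, and $\E^*$ denotes the mirror image of a class $\E$. This symmetry fixes $312$, $1324$, $2143$, $4312$ and $4321$. It preserves left-to-right maxima, and exchanges $132$ with $213$ and prefixes with upper sets.

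A permutation avoids $132$ and $312$ exactly when each point after the first is either an \emph{up} point (above all its predecessors) or a \emph{down} point (below them all). We call it a \emph{$<$-wedge}. Its prefixes are intervals. The mirror images are the \emph{$\wedge$-wedges}: they form $\Av(213,312)$, they rise and then fall, and their upper sets are intervals.

The generating function of a class includes the empty permutation. Throughout,
\[
s=\frac1{1-x},\qquad t=\frac1{1-2x},\qquad r=\frac1{1-3x},\qquad \phi=\frac1{1-3x+x^2}.
\]
Thus $xs$ counts non-empty increasing sequences and $xt$ counts non-empty wedges of either kind. We often use
\[
1+xs=s,\qquad 1+xt=\frac1{1-xs}=\frac ts,\qquad \frac1{1-xs^2}=\frac{\phi}{s^2}.
\]

\section{Av(2143, 4321)}

\subsection{The structure of Av(2143, 4321)}

\begin{theorem}\label{thm1}
$\Av(2143,4321)=\A\cup\B\cup\C\cup\D$, where
\[
\A=\begin{gm}\z&+&+\\ \z&\z&+\\ +&\z&\z\end{gm},\qquad
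\B=\begin{gm}\z&\z&+\\ +&\z&\z\\ +&+&\z\end{gm},\qquad
\C=\begin{gm}
\z&\z&+&\z&\z&\z&\z&+\\
\z&+&\z&\z&+&\z&\z&\z\\
\z&\z&\z&+&\z&\z&+&\z\\
+&\z&\z&\z&\z&+&\z&\z\end{gm}
\]
and $\D$ consists of the inverses of the members of $\C$.
\end{theorem}

We begin with a description of $\C$ noted in \cite{aab}.

\begin{lemma}\label{twodes}
The members of $\C$ are the permutations that avoid $2143$ and have at most two descents.
\end{lemma}

\begin{proof}
Given a permutation cut into three increasing segments $a,b,c$, read its points from bottom to top and record the segment of each. A $2143$ pattern must have its $2$ in $a$, its $1$ and $4$ in $b$, and its $3$ in $c$, so it is the same thing as a subsequence $bacb$ of this word. By greedy matching, a word has no such subsequence exactly when it is a concatenation of four words lacking $b$, $a$, $c$ and $b$ respectively. These are the four rows of $\C$, from the bottom up, with columns 1--3, 4--5 and 6--8 as the segments.
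\end{proof}

Suppose now that $\pi\in\Av(2143,4321)$ has at least two descents and at least two inverse descents. Draw vertical lines through its first and last descents, and horizontal lines through its lowest and highest inverse descents. Name the cells as follows.
\[
\begin{array}{|c|c|c|}\hline
\NW&N&\NE\\ \hline W&Z&E\\ \hline \SW&S&\SE\\ \hline
\end{array}
\]
Each outer row and each outer column is increasing. Let $p_L,p_R$ be the leftmost and rightmost points of the middle column, and $p_B,p_T$ the bottom and top points of the middle row. As the lower point of an inversion, $p_L$ cannot be in the top row. This and the symmetric statements give
\begin{equation}\label{four}
p_L\in Z\cup S,\qquad p_R\in Z\cup N,\qquad p_B\in Z\cup W,\qquad p_T\in Z\cup E.
\end{equation}

\begin{lemma}\label{key}
The cells $\NW$ and $\SE$ are non-empty, and at least one of the sets
\[
N\cup Z\cup S,\qquad W\cup Z\cup E,\qquad W\cup Z\cup S,\qquad N\cup Z\cup E
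\]
is increasing. If the last two are both increasing, then so is the first.
\end{lemma}

\begin{proof}
Everything follows from one observation.
\begin{quote}
$(*)$\quad There cannot be both a point $w\in W\cup\SW$ above $p_L$ and a point $n\in N\cup\NE$ to the left of $p_T$.
\end{quote}
Indeed, by \eqref{four}, $w\,p_L\,n\,p_T$ would be a $2143$ pattern.

If $\NW$ were empty, the point just before $p_L$ and the point just above $p_T$ would contradict $(*)$. So $\NW$ is non-empty, and by symmetry so is $\SE$. Since $\pi$ avoids $4321$, the cell $Z$ is increasing.

Call $W$ \emph{active} if it has a point above $p_L$. Symmetrically, call $N$, $E$ or $S$ active if it has a point left of $p_T$, below $p_R$ or right of $p_B$ respectively. If $W$ is inactive then it lies below $Z$, because $p_L$ is either in $S$ or the lowest point of $Z$. In the same way, the union of $Z$ with any inactive cell is increasing.

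By $(*)$ one of $W,N$ is inactive, and by symmetry so is one of $S,E$. The four resulting pairs correspond to the four sets in the lemma, and up to symmetry there are two cases.
\begin{itemize}
\item $N$ and $S$ are inactive. By \eqref{four}, and as $Z$ increases, $p_B$ is not to the right of $p_T$. So $S$ lies to the left of $N$, and $N\cup Z\cup S$ is increasing.
\item $W$ and $S$ are inactive. If $W$ is non-empty then, lying below $Z$, it contains $p_B$, and this forces $S$ to be empty. So $W\cup Z\cup S$ is increasing.
\end{itemize}
Finally, if $S$ is active then $W\cup Z\cup S$ has an inversion involving $p_B$, and if $N$ is active then $N\cup Z\cup E$ has one involving $p_T$. If both sets are increasing we are therefore in the first case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\pi\in\Av(2143,4321)$ lie outside $\C\cup\D$. By Lemma \ref{twodes} it has at least three descents and three inverse descents, so neither the middle column nor the middle row is increasing. By Lemma \ref{key}, exactly one of $W\cup Z\cup S$ and $N\cup Z\cup E$ is increasing. In the first case the increasing sets
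\[
K=\SW\cup W\cup Z\cup S,\qquad \NW\cup N,\qquad \SE\cup E,\qquad \NE
\]
are the cells of a $\B$-gridding. The second case is the rotation of the first through a half turn, and gives $\pi\in\A$.

Conversely, every member of the four classes is a union of three increasing sequences, and so avoids $4321$. Lemma \ref{twodes} shows that $\C$ and $\D$ avoid $2143$. In $\B$, every inversion has a point in one of the two cells off the rising diagonal, and the points north-east of such a point increase. So $\B$, and likewise $\A$, avoids $2143$.
\end{proof}

\subsection{The enumeration of Av(2143, 4321)}

\begin{proposition}
The generating function of $\Av(2143,4321)$ is $2f_\C-f_{\C\cap\D}+2g$ where, with $y=xs$,
\begin{align*}
f_\C&=t-xt^2+x^2t^3+x^3t^4+x^2s^3,\\
f_{\C\cap\D}&=s+s^2\bigl(y^2+2y^4+y^3(s^4-y^4)\bigr),\\
g&=s\phi-2s^2t-2x^2s^3t^2+s^4+2x^2s^6+x^3(1+x)s^8.
\end{align*}
\end{proposition}

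\begin{proof}
We have just seen that the part of the class outside $\C\cup\D$ falls into two disjoint halves exchanged by a rotation. So it suffices to count $\C$, $\C\cap\D$, and the half in which $K$ is increasing.

\emph{The class $\C$.} We use the words of Lemma \ref{twodes}. The permutations with no descent contribute $s$. Those with one descent correspond to the words in $a,b$ containing $ba$, and contribute $t-s^2$. Those with two correspond to the words containing the subsequences $ba$ and $cb$ but not $bacb$. By greedy matching, the words in three letters that avoid a given subsequence of length $k$ are counted by $t+xt^2+\dots+x^{k-1}t^k$. A word avoiding both $ba$ and $cb$ either has no $b$ or is $a^ib^jc^l$ with $j\ge1$. Hence
\[
f_\C=s+(t-s^2)+(t+xt^2+x^2t^3+x^3t^4)-2(t+xt^2)+(t+xs^3).
\]

\emph{The class $\C\cap\D$.} The increasing permutations contribute $s$. Those with one descent and $j\ge1$ inverse descents correspond to the words in $a,b$ with exactly $j$ factors $ba$, which are counted by $s^2y^{2j}$. Allowing for inverses, this gives $s^2(y^2+2y^4)$.

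If there are two descents and two inverse descents, all rows and columns of the $3\times3$ grid increase, so the permutation is determined by its nine cell sizes. It contains $2143$ exactly when $W,S,N,E$ are all non-empty. So one of these is empty, and then $Z$ is non-empty by \eqref{four}. By Lemma \ref{key}, $\NW$ and $\SE$ are non-empty. Conversely, when $\NW,Z,\SE$ are non-empty the four lines do pass through descents and inverse descents. This gives $s^2y^3(s^4-y^4)$.

\emph{The half in which $K$ is increasing.} Let $K$ have $k$ points. The cell above $K$ is specified by the number of its points immediately preceding each point of $K$, and the number following them all. There are three or more descents exactly when at least two of the first $k$ numbers are positive, so these $k$ numbers contribute $s^k-1-ky$. The same applies, by value, to the cell on the right of $K$. The two remaining numbers and the size of $\NE$ are arbitrary.

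Conversely, any such data define a member of $\B$. Its last descent is at the right edge of the cell $K$, since the cell on the right starts below the last point of $K$. Similarly its highest inverse descent is at the top edge. So each permutation arises once, and
\[
g=s^3\sum_{k\ge0}x^k(s^k-1-ky)^2 .
\]
Expanding the square and summing gives the stated expression.
\end{proof}

Over a common denominator the generating function is
\[
1+\frac{x\,p(x)}{(1-x)^7(1-2x)^4(1-3x+x^2)},
\]
where
\begin{align*}
p(x)={}&1-16x+117x^2-513x^3+1499x^4-3074x^5+4530x^6\\
&-4827x^7+3691x^8-1968x^9+690x^{10}-150x^{11}+16x^{12}.
\end{align*}
From length $1$ the counts are $1, 2, 6, 22, 86, 333, 1235, 4339, 14443, 45770,\dots$. The formula agrees with entry A165525 of \cite{oeis}; the arXiv version of \cite{aab} misprints $3074$ as $3064$.

\section{Av(2143, 4312)}

\subsection{The structure of Av(2143, 4312)}

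\begin{theorem}\label{thm2}
$\Av(2143,4312)=\E\cup\E^*$, where
\[
\E=\begin{gm}
\z&\z&\z&+\\ \z&+&\z&\z\\ +&\z&\z&\z\\ \z&\z&+&\z\\ \z&+&-&\z\\ +&\z&\z&-
\end{gm}.
\]
\end{theorem}

The proof follows \cite{aab}, apart from the notion of tightness and the uniqueness in Lemma \ref{tight}. In this section a \emph{gridding} is one with matrix $\begin{gm}+&+\\+&-\end{gm}$, and its cells are $\NW,\NE,\SW,\SE$. If $\SW$ has $k$ points, they divide the left column by position into $k+1$ \emph{gaps}. If $\NE$ has $l$ points, they divide the top row by value into $l+1$ gaps.

\begin{lemma}\label{gaps}
A gridded permutation avoids $4312$. It avoids $2143$ if and only if $\NW$ lies within one gap of $\SW$ or within one gap of $\NE$.
\end{lemma}

\begin{proof}
The points of $\NW$ are left-to-right maxima. South-east of any other point there are only points of $\SE$, which decrease. So no point can be the $3$ of a $4312$.

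The $1$ of a $2143$ is not a left-to-right maximum and has an inversion to its north-east, so it lies in $\SW$. This puts the $2$ and $4$ in $\NW$ and the $3$ in $\NE$, so $\NW$ meets two gaps of each kind. Conversely, if it does, its first and last points are the $2$ and $4$ of such a pattern.
\end{proof}

Call a gridding \emph{tight} if there are points $a$ and $b$ immediately to the left and right of the vertical line, and either
\begin{enumerate}
\item[(i)] $a\in\SW$, $b\in\NE$, and the highest point $c$ of the bottom row is in $\SE$; or
\item[(ii)] $a\in\NW$, $b\in\SE$, and the lowest point $c$ of the top row is in $\NE$.
\end{enumerate}

\begin{lemma}\label{tight}
A $<$-wedge has no tight gridding. Every other member of $\Av(2143,4312)$ has exactly one.
\end{lemma}

\begin{proof}
In a tight gridding $abc$ is a $132$ or $312$ pattern. So the permutation is not a $<$-wedge, and the right column is its longest suffix that is one. This determines $a$ and $b$. Among the points of the suffix with values between $a$ and $b$, the point $c$ is the nearest in value to $b$. The horizontal line passes next to $c$, on the side of $b$. This proves uniqueness.

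For existence, define $a,b,c$ and the two lines by these rules; $c$ exists because the suffix cannot be extended. The two right cells are monotone as required, since the suffix is a $<$-wedge with no value between $b$ and $c$. An inversion in $\SW$, followed by the higher of $a,b$ and then $c$, would be a $2143$. An inversion in $\NW$, followed by the lower of $a,b$ and then $c$, would be a $4312$. So we have a gridding, and it is tight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Every member of the class has a gridding, a $<$-wedge fitting into the right column. By Lemma \ref{gaps} and symmetry, it remains to show that $\E$ consists of the permutations that can be gridded with $\NW$ in one gap of $\NE$. An $\E$-gridding gives such a gridding if we keep only the lines after its second column and above its two lowest rows. Conversely, cut $\NE$ at the gap by a vertical line. This line divides $\SE$ into two parts, which we separate by a horizontal line. That line divides $\SW$, whose parts we separate by a vertical line, and this in turn divides $\NW$. The eight parts are the cells of $\E$.
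\end{proof}

\subsection{The enumeration of Av(2143, 4312)}

\begin{proposition}
The generating function of $\Av(2143,4312)$ is
\[
1+x(1-x)\phi+x(1+x-x^2)s^2(r-\phi)+3x^3s(r^2-\phi^2)-2x^5\phi^3 .
\]
\end{proposition}

\begin{proof}
We count the $<$-wedges and the tight griddings that avoid $2143$. Ignore $\NW$ at first, and let $u$ and $v$ mark the sizes $k$ and $l$ of $\SW$ and $\NE$. If $\SE$ has $j$ points, each of these two cells is distributed freely among $j+1$ slots. Summing over $j$, the three cells are counted by $1/D$, where
\[
D=(1-xu)(1-xv)-x .
\]
In a tight gridding $\SE$ is non-empty. In type (i) its first point has no point of $\SW$ above it and at least one point of $\NE$ before it. In type (ii) it has no point of $\NE$ before it. So the three cells are counted by
\[
G_1=\frac{x^2v}{(1-xv)D}\qquad\text{and}\qquad G_2=\frac{x}{(1-xu)D}
\]
respectively. The remaining conditions are as follows. In type (i), $k\ge1$ and $\NW$ misses the last gap of $\SW$. In type (ii), $l\ge1$, and $\NW$ meets the last gap of $\SW$ and misses the lowest gap of $\NE$.

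If $\NW$ is empty the type is (i), and the contribution is $G_1(1,1)-G_1(0,1)=x^2s(\phi-t)$. Adding $1+xt$ for the wedges gives $1+x(1-x)\phi$.

If $i$ gaps of $\SW$ and $j$ gaps of $\NE$ are available, the non-empty cells $\NW$ allowed by Lemma \ref{gaps} are counted by
\[
A(i,j)=j(s^i-1)+i(s^j-1)-ij(s-1),
\]
which vanishes when $ij=0$. So type (i) has weight $A(k,l+1)$ and type (ii) has weight $A(k+1,l)-A(k,l)$. Their total is $\Phi\bigl(vG_1+(u-1)G_2\bigr)$, where $\Phi$ is the linear map $u^iv^j\mapsto A(i,j)$. In terms of partial derivatives,
\[
\Phi(G)=G_v(s,1)-G_v(1,1)+G_u(1,s)-G_u(1,1)-xs\,G_{uv}(1,1).
\]
Since $A$ and $D$ are symmetric, we may exchange $u$ and $v$ in $(u-1)G_2$ and take
\[
G=\frac{x(xv^2+v-1)}{(1-xv)D}.
\]
Then
\[
G_u=\frac{x^2(xv^2+v-1)}{D^2},\qquad
G_v(u,1)=\frac{x(1+x-x^2)s^2}{D(u,1)}+\frac{x^3s(1-xu)}{D(u,1)^2},
\]
and $G_{uv}(1,1)=x^2(1+2x)\phi^2+2x^4(1-x)\phi^3$. Substituting $D(1,1)=1/\phi$ and $D(s,1)=D(1,s)=1/r$ gives the last three terms of the proposition.
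\end{proof}

Over a common denominator the generating function is
\[
\frac{(1-2x)(1-14x+81x^2-249x^3+438x^4-447x^5+260x^6-82x^7+14x^8)}{(1-x)^2(1-3x)^2(1-3x+x^2)^3}.
\]
From length $1$ the counts are $1, 2, 6, 22, 86, 337, 1295, 4854, 17760, 63594,\dots$, as listed in \cite{aab}. The closed form printed there does not match that list. The one above agrees with Pantone's correction in entry A165529 of \cite{oeis}.

\section{Av(1324, 4312)}

\subsection{The structure of Av(1324, 4312)}

Let $L$ be the set of left-to-right maxima of a non-empty permutation $\pi$, running from the first point $m$ to the highest point $n$. Let $\sigma$ consist of the other points. Then $\pi$ avoids $4312$ exactly when $\sigma$ avoids $312$. So we first describe $\Av(312,1324)$, one of the small classes treated in \cite{atkinson}.

\begin{lemma}\label{small}
The members of $\Av(312,1324)$ are the decreasing permutations and the permutations
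\[
(\alpha\oplus\beta)\ominus\delta,
\]
where $\alpha$ is a non-empty $<$-wedge ending with its least point, $\beta$ is a non-empty $\wedge$-wedge, and $\delta$ is decreasing and possibly empty. This expression is unique, and the generating function is $s+x^2t^2$.
\end{lemma}

\begin{proof}
Remove the last point for as long as it is the least. This does not affect either pattern. If anything remains, cut it just after its least point. By $312$-avoidance the result is a sum $\alpha\oplus\beta$ of non-empty parts, and no other choice of $\delta$ or $\alpha$ is possible. Such a sum avoids $312$ exactly when both parts do, and avoids $1324$ exactly when $\alpha$ avoids $132$ and $\beta$ avoids $213$. The parts $\alpha,\beta,\delta$ are counted by $x(1+xt)=xt/s$, $xt$ and $s$.
\end{proof}

If $m=n$, then $\pi$ is in the class exactly when $\sigma\in\Av(312,1324)$. Suppose that $m\ne n$. Let $P$ be the set of points of $\sigma$ to the left of $n$, and $Q$ the set of those above $m$. If $\pi$ is in the class then
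\begin{itemize}
\item $\sigma$ avoids $312$ and $1324$;
\item $P$ is a prefix of $\sigma$ avoiding $132$, and $Q$ is an upper set of $\sigma$ avoiding $213$;
\item $P$ and $Q$ are disjoint.
\end{itemize}
For the last statement, a common point $z$ would follow some larger point $c$, and $mczn$ would be a $1324$.

Call any triple $(\sigma,P,Q)$ with these three properties a \emph{frame}. To \emph{fill} a frame is to insert an increasing sequence $L$ of at least two points, above $\sigma\setminus Q$ and to the left of $\sigma\setminus P$. Its first point $m$ must be left of $\sigma$ and below $Q$, and its last point $n$ must be above $\sigma$ and right of $P$. The result has left-to-right maxima $L$ and has the given frame. So we need to know which fillings avoid $1324$, and what the frames are.

A \emph{bridge} is an increasing subsequence $azb$ of $\sigma$ with $a\in P$, $b\in Q$ and $z\notin P\cup Q$. A frame is \emph{free} if $P$ and $Q$ are non-empty and there is no bridge.

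\begin{lemma}\label{fill}
A filling avoids $1324$ if and only if both of the following hold.
\begin{enumerate}
\item[(a)] No point of $L$ separates an increasing pair of $P$ by position, or an increasing pair of $Q$ by value. Equivalently, $L$ splits no skew component of $P$ or $Q$.
\item[(b)] If the frame is not free, every point of $L$ is left of $\sigma$ or above $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $aczb$ be a $1324$ pattern, so that $z\in\sigma$. Suppose that $c\in\sigma$. If $a\in L$ then $c$ lies in $Q$ and so follows $n$, which makes $czb$ a $213$ in $Q$. So $a\in\sigma$, and symmetrically $b\in\sigma$, which is impossible. Thus $c\in L$, and hence $a\in L\cup P$ and $b\in L\cup Q$. If $z\in P$ then $a\in P$, and if $z\in Q$ then $b\in Q$; in both cases (a) fails. Otherwise $z$ is below $m$ and right of $n$, so $azb$ is a bridge and (b) fails at $c$.

Conversely, a failure of (a) gives a $1324$ ending with $n$ or beginning with $m$. Suppose that (a) holds and (b) fails at $c\in L$. Then $P$ and $Q$ are non-empty, so there is a bridge $azb$, and the first point $a'$ of $P$ precedes $c$. If $a$ follows $c$, then $a'>a$ by (a), and $a'<z$ because $a'az$ is not a $312$. In that case we replace $a$ by $a'$. So we may take $a$ to the left of $c$ and, symmetrically, $b$ above $c$. Now $aczb$ is a $1324$.
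\end{proof}

Call $P$ or $Q$ \emph{broken} if it is not an interval of $\sigma$.

\begin{lemma}\label{frames}
The frames are as follows.
\begin{enumerate}
\item[(a)] Those with neither set broken arise uniquely from a member of $\Av(312,1324)$ by inflating its first point to a $<$-wedge $P$ and its highest point to a $\wedge$-wedge $Q$. An inflation is omitted when the set is to be empty, and if both are made the two points must be distinct.
\item[(b)] Those with $Q$ broken have $\sigma=(\alpha\oplus\beta)\ominus\delta$ as in Lemma \ref{small}. Here $\alpha$ is a concatenation $\omega\,e\,\omega'$, with the point $e$ above $\omega$ and with $\omega'$ non-empty. The set $Q$ consists of $e$, the up points of $\omega'$, and $\beta$, and has one skew component. The set $P$ is any prefix of $\omega$, and is unbroken.
\item[(c)] Those with $P$ broken are the mirror images of those in (b).
\end{enumerate}
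\end{lemma}

\begin{proof}
For (a), note that $P$ and $Q$ are wedges and contract them. Conversely, the only prefix of $312$ or $1324$ that is a proper interval with more than one point is $132$. So inflating the first point by a $<$-wedge creates neither pattern. The highest point is symmetric.

For (b), an upper set is an interval if $\sigma$ is decreasing, or if it lies within $\beta$, or if it contains $\alpha\oplus\beta$. So a broken $Q$ consists of $\beta$ and a non-empty proper upper set of $\alpha$. The latter is increasing, since $Q$ avoids $213$. Its first point $e$ is above all earlier points and is not the last point of $\alpha$. The prefix $P$ must stop before $e$, and prefixes of $\alpha$ are intervals. Conversely, the set $Q$ described is the sum of an increasing sequence and $\beta$, so it avoids $213$ and has one skew component. It is broken by the last point of $\alpha$. Part (c) follows by symmetry.
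\end{proof}

\subsection{Simple permutations}

The structure theorem of \cite{aab} for this class is now a short deduction. It is not needed for the enumeration.

\begin{theorem}
Every simple permutation in $\Av(1324,4312)$ lies in $\T$, $\F$, $\F^*$ or $\X$, where
\[
\T=\begin{gm}+&-\\-&\z\end{gm},\qquad
\F=\begin{gm}
\z&+&\z&\z\\ \z&\z&\z&+\\ \bullet&\z&\z&\z\\ \z&\z&+&\z\\ \z&-&\z&\z\\ \z&\z&-&\z\\ \z&\z&\z&-
\end{gm},\qquad
\X=\begin{gm}
\z&+&\z&\z&\z&\z\\ +&\z&\z&\z&-&\z\\ \z&\z&\z&+&\z&-\\ \z&\z&+&\z&\z&\z\\ \z&-&\z&\z&\z&\z\\ \z&\z&-&\z&\z&\z
\end{gm}.
\]
\end{theorem}

In \cite{aab} the class $\F^*$ is called $\mathcal S$. Our $\T$ is the class that is encoded and counted there; its first picture in the arXiv version is misdrawn and admits $4312$.

\begin{proof}
The simple permutations $1$, $12$ and $21$ lie in $\T$. A longer one $\pi$ neither begins nor ends with an extreme value. So $m\neq n$, and the last and least points of $\pi$ are distinct points of $\sigma$. Hence $\sigma=\alpha\oplus\beta$ in Lemma \ref{small}. If $P$ is unbroken, its skew components are intervals of $\pi$ by Lemma \ref{fill}(a), so $P$ is decreasing. The same holds for $Q$.

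Suppose that neither is broken. Being decreasing, $P$ lies in $\alpha$ and $Q$ lies in $\beta$. If the frame is free, $\alpha$ has no up point, since that would make a bridge. So $\alpha$, and likewise $\beta$, is decreasing, and $L,\alpha,\beta$ are the cells of a $\T$-gridding. If the frame is not free, Lemma \ref{fill}(b) gives an $\X$-gridding with these six columns: the points of $L$ left of $\sigma$; the rest of $L$ together with $P$; the rest of $\alpha$; the points of $\beta$ before $Q$; the set $Q$; and the rest of $\beta$. (If $Q$ is empty, cut $\beta$ next to its highest point.)

By symmetry we may now suppose that $Q$ is broken, as in Lemma \ref{frames}(b). Then $L$ does not split $Q$, so $\beta$ is an interval of $\pi$. Thus $\beta$ is a single point and $Q$ is increasing.

Let $c$ be the last point of $L$ below $Q$. The points of $L$ from $m$ to $c$ have consecutive values, directly above $\sigma\setminus Q$. If the frame is not free, they precede $\sigma$. If it is free, $\omega$ is decreasing, so the points of $\sigma$ before $c$ are the highest points of $\sigma\setminus Q$. Either way the prefix of $\pi$ ending at $c$ is a proper interval, and so $c=m$. We obtain an $\F$-gridding with these four columns: $m$; the rest of $L$ together with $P$; the rest of $\omega$; and $e\,\omega'\beta$.
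\end{proof}

\subsection{The enumeration of Av(1324, 4312)}

\begin{proposition}
The generating function of $\Av(1324,4312)$ is
\begin{align*}
&1+xs(s+x^2t^2)+2x^3t^2(s+xt^2)+2x^5s^2t^3\\
&\quad+x^4t^4(t^2-s^3)/s+2x^6s^2t^4(t-s)\\
&\quad+x^2st^2(\phi-2t+s)+2x^5t^3(t^2-s^3).
\end{align*}
\end{proposition}

\begin{proof}
Let $u$ and $v$ mark the numbers $p$ and $q$ of skew components of $P$ and $Q$. A non-empty $<$-wedge consists of a first skew component, which ends with its greatest point, followed by down points. So these wedges are counted by
\[
w(u)=\frac ts\cdot\frac{xu}{1-xu}.
\]
Lemmas \ref{small} and \ref{frames} give the following table. Each row marked $\dagger$ must be counted twice, to allow for its mirror image.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|llll|}\hline
&\text{Type}&\text{All frames}&\text{Free frames}\\ \hline
&P,Q\text{ empty}&s+x^2t^2&0\\
\dagger&P\text{ non-empty and unbroken, }Q\text{ empty}&(s+xt^2)\,w(u)&0\\
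\dagger&P\text{ empty, }Q\text{ broken}&x^3t^3\,v&0\\
&P,Q\text{ non-empty and unbroken}&t^2\,w(u)w(v)&s^3\,w(u)w(v)\\
\dagger&P\text{ non-empty, }Q\text{ broken}&x^3st^3\,w(u)v&x^3s^2t^2\,w(u)v\\ \hline
\end{array}
\]
In the second row the contracted permutation is any non-empty member of $\Av(312,1324)$, and these are counted by $xs+x^2t^2$. In the fourth it is any $(\alpha\oplus\beta)\ominus\delta$, counted by $x^2t^2$. It has no bridge exactly when $\alpha$ and $\beta$ are decreasing, which gives $x^2s^3$. Each inflation replaces a factor $x$ by $w$.

In the third and fifth rows $e,\omega',\beta,\delta$ contribute $x\cdot xt\cdot xt\cdot s$. The pair $(\omega,P)$ contributes $t/s$ if $P$ is empty and $w(u)t$ otherwise. In the latter case there is no bridge exactly when $\omega\setminus P$ has only down points, which gives $w(u)s$.

Now we fill the frames. By Lemma \ref{fill}(a), the points of $L$ other than $m$ and $n$ have $p+1$ slots available by position and $q+1$ by value. If the frame is not free, each must take the leftmost position slot or the highest value slot. This leaves $p+q+1$ locations, which may be occupied independently, so the fillings are counted by $x^2s^{p+q+1}$. We therefore subtract the last column of the table from the one before, put $u=v=s$, and multiply by $x^2s$, noting that $w(s)=xt^2/s$. Adding $1+x(s+x^2t^2)$, for the empty permutation and the case $m=n$, gives the first two lines of the formula.

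In a free frame the positions and values are chosen independently, so the fillings are counted by
\[
x^2\sum_{k\ge0}\binom{k+p}{k}\binom{k+q}{k}x^k .
\]
For fixed $k$, the binomial series turns each factor $w$ into $(t/s)(s^{k+1}-1)$, while a factor $v$ becomes $k+1$. The third line now follows from
\[
\sum_{k\ge0}x^k(s^{k+1}-1)^2=\phi-2t+s,\qquad
\sum_{k\ge0}x^k(k+1)(s^{k+1}-1)=\frac{t^2-s^3}{s}.\qedhere
\]
\end{proof}

Over a common denominator we recover the expression in \cite{aab}, with $1$ added for the empty permutation:
\[
1+\frac{x(1-15x+100x^2-385x^3+939x^4-1499x^5+1559x^6-1020x^7+385x^8-60x^9)}{(1-x)^2(1-2x)^6(1-3x+x^2)}.
\]
From length $1$ the counts are $1, 2, 6, 22, 86, 335, 1266, 4598, 16016, 53579,\dots$ (entry A165526 of \cite{oeis}).

\end{document}
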